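\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}\newcommand{\La}{\Lambda}
\newcommand{\Lc}{\Lambda^{\mathrm{con}}}\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\sP}{\mathsf P}\newcommand{\sU}{\mathsf U}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\fu}{\mathfrak u}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\SL}{SL}

\title[Ahlfors regularity beyond relatively Morse groups]{Ahlfors regularity and Hausdorff measures beyond relatively Morse groups}
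\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every relatively Anosov subgroup of a semisimple real algebraic group and every symmetric linear form of critical exponent one, we prove that the Patterson--Sullivan measure is Ahlfors regular if and only if the conformal premetric on the limit set is a quasi-metric and all peripheral subgroups have critical exponent $1/2$. For every non-elementary transverse subgroup, we determine the Hausdorff measure and the Hausdorff dimension of the conical limit set. In the relatively Anosov case, this gives a necessary and sufficient condition on the cusps for the Patterson--Sullivan measure to be the Hausdorff measure. Examples show that the criteria known for relatively Morse groups are false in this generality.
\end{abstract}
\maketitle

\section{Introduction}

Sullivan proved that the Patterson--Sullivan measure of a convex cocompact Kleinian group is Ahlfors regular and is the Hausdorff measure of the limit set \cite{S1}. For a geometrically finite group of critical exponent $\delta$, both properties depend on the ranks $k$ of the cusps. The measure is the Hausdorff measure exactly when all $k\le\delta$, and it is Ahlfors regular exactly when all $k=\delta$ (\cite{S2}, \cite{SV}). Dey, Kim and Oh \cite{DKO} extended the convex cocompact theorem to Anosov groups. In this paper we treat all relatively Anosov groups and, as far as Hausdorff measures are concerned, all transverse groups.

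We use the Lie-theoretic notation of \cite[Section 2]{DKO}. Thus $G$ is a connected semisimple real algebraic group with Cartan projection $\mu:G\to\fa^+$ and opposition involution $\ii$. We fix a non-empty set $\theta$ of simple roots; as in \cite{DKO}, we may and do assume $\theta=\ii(\theta)$. The flag variety $\mathcal F_\theta=G/P_\theta$ carries the $\fa_\theta$-valued Busemann map $\beta$ and Gromov product $\mathcal G$.

A discrete subgroup $\Ga<G$ is \emph{$\theta$-transverse} if $\alpha\circ\mu$ is proper on $\Ga$ for all $\alpha\in\theta$ and distinct points of its limit set $\La\subset\mathcal F_\theta$ are antipodal. We always assume $\#\La\ge3$. Then $\Ga$ acts on $\La$ as a convergence group, and $\Lc$ denotes the set of conical points. The group $\Ga$ is \emph{$\theta$-Anosov relative to $\cP$} if, in addition, it is finitely generated, this action is geometrically finite, and $\cP$ is a finite set of finitely generated representatives of the conjugacy classes of maximal parabolic subgroups. Anosov groups are the case $\cP=\emptyset$.

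For $\psi\in\fa_\theta^*$ and $\Ga'<\Ga$, let $\delta_\psi(\Ga')$ be the abscissa of convergence of $\sum_{\ga\in\Ga'}e^{-s\psi(\mu(\ga))}$. Put $\bar\psi=(\psi+\psi\circ\ii)/2$, and call $\psi$ \emph{symmetric} if $\psi=\bar\psi$. A $(\Ga,\psi)$-Patterson--Sullivan measure is a probability measure $\nu$ on $\La$ with $\frac{d\ga_*\nu}{d\nu}(\xi)=e^{\psi(\beta_\xi(e,\ga))}$ for all $\ga\in\Ga$. Suppose that $\delta_\psi(\Ga)=1$. If $\sum_{\ga}e^{-\psi(\mu(\ga))}=\infty$, there is exactly one such measure $\nu_\psi$ \cite{CZZ1}, and the series always diverges when $\Ga$ is relatively Anosov \cite[Theorem 1.1]{CZZ2}.

The conformal premetric on $\La$ is
$$d_\psi(\xi,\eta)=e^{-\psi(\mathcal G(\xi,\eta))}\quad(\xi\ne\eta),\qquad d_\psi(\xi,\xi)=0.$$
Let $\cH^s_\psi$ be its $s$-dimensional Hausdorff measure, and let $\cH_\psi=\cH^1_\psi$. We call $d_\psi$ a \emph{quasi-metric} if $d_\psi(\xi,\eta)\le A\max(d_\psi(\xi,\zeta),d_\psi(\zeta,\eta))$ for some constant $A$. A measure $\nu$ is \emph{Ahlfors $s$-regular} if every $d_\psi$-ball of radius $0<r<\diam\La$ has measure comparable to $r^s$.

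\subsection*{Ahlfors regularity}
By \cite[Theorem 1.1]{DKO}, if $\Ga$ is Anosov and $\psi$ is symmetric, then $\nu_\psi$ is Ahlfors $1$-regular and proportional to $\cH_\psi$. Kim and Oh \cite{KO} generalized this to \emph{relatively Morse} groups, for $\psi$ positive on the Morse limit cone. Their criteria involve a polynomial factor in the growth of the peripheral subgroups, which Wang \cite{W2} showed to be trivial. Together, these works give the following for symmetric $\psi$:
\begin{equation}\label{morse}
\begin{aligned}
\nu_\psi\text{ is Ahlfors regular}&\iff\delta_\psi(\sP)=1/2\text{ for all }\sP\in\cP,\\
\nu_\psi\text{ is proportional to }\cH_\psi&\iff\delta_\psi(\sP)\le1/2\text{ for all }\sP\in\cP.
\end{aligned}
\end{equation}
For relatively Morse groups, $d_\psi$ is the visual quasi-metric of a Gromov hyperbolic space \cite{RW}, a setting in which a global shadow lemma was proved by Bray and Tiozzo \cite{BT}. Not every relatively Anosov group is relatively Morse \cite{W1}, and in general $d_\psi$ need not be a quasi-metric. Our main theorem has no Morse hypothesis.

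\begin{theorem}\label{main}
Let $\Ga$ be $\theta$-Anosov relative to $\cP$, and let $\psi\in\fa_\theta^*$ be symmetric with $\delta_\psi(\Ga)=1$. The following are equivalent:
\begin{enumerate}
\item $\nu_\psi$ is Ahlfors $s$-regular for some $s>0$;
\item $d_\psi$ is a quasi-metric and $\delta_\psi(\sP)=1/2$ for every $\sP\in\cP$.
\end{enumerate}
When they hold, $s=1$ and $\nu_\psi$ is a positive multiple of $\cH_\psi$.
\end{theorem}

The quasi-metric property can also be read off from the cusps. It holds if and only if $\psi(\mu(pq))\le\max(\psi(\mu(p)),\psi(\mu(q)))+O(1)$ on each $\sP\in\cP$ (Proposition \ref{qm}). For $\cP=\emptyset$ we recover \cite[Theorem 1.1]{DKO}. For Zariski dense groups the symmetry of $\psi$ is necessary, here and in the results on Hausdorff measures below (Proposition \ref{sym}).

\subsection*{Hausdorff measures}
For $\omega\in\La$, define a premetric and a measure on $\La-\{\omega\}$ by
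$$d_\omega(\xi,\eta)=\frac{d_\psi(\xi,\eta)}{d_\psi(\xi,\omega)d_\psi(\eta,\omega)},\qquad d\nu_\omega(\xi)=\frac{d\nu_\psi(\xi)}{d_\psi(\xi,\omega)^2}.$$
These are the analogues of passing to the upper half-space model with $\omega$ at infinity. Put
$$M=\sup\Big\{\frac{\nu_\omega(E)}{\diam_\omega E}:\ \omega\in\La,\ E\subset\La-\{\omega\}\text{ compact},\ \#E\ge2\Big\}\in(0,\infty].$$

\begin{theorem}\label{haus}
Let $\Ga$ be $\theta$-transverse, and let $\psi$ be symmetric with $\delta_\psi(\Ga)=1$.
\begin{enumerate}
\item If $d_\psi$ is unbounded, then $\cH_\psi(\Lc)=\infty$.
\item If $d_\psi$ is bounded and $\sum_\ga e^{-\psi(\mu(\ga))}<\infty$, then $\cH_\psi(\Lc)=0$.
\item If $d_\psi$ is bounded and $\sum_\ga e^{-\psi(\mu(\ga))}=\infty$, then
$$\cH_\psi|_{\Lc}=M^{-1}\nu_\psi.$$
Moreover, $M<\infty$ if and only if there is $C$ with $\nu_\psi(E)\le C\diam E$ for all Borel sets $E\subset\La$.
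\end{enumerate}
\end{theorem}

We have $d_\psi\le1$ whenever $\psi$ is a non-negative combination of fundamental weights. The formula in (3) is an analogue of the maximal density formula for self-similar sets (\cite{AS}, \cite{Ol}).

For relatively Anosov groups, the finiteness of $M$ depends only on the cusps. Write $R(g)=e^{\psi(\mu(g))/2}$.

\begin{theorem}\label{cusp}
Let $\Ga$ and $\psi$ be as in Theorem \ref{main}. Then $\nu_\psi$ is a positive multiple of $\cH_\psi$ if and only if for each $\sP\in\cP$ there is $C$ such that
\begin{align}
R(pq)&\le C\,R(p)R(q)&&\text{for all }p,q\in\sP,\tag{T}\\
\sum_{p\in S}R(p)^{-2}&\le C\max_{p,q\in S}\frac{R(p^{-1}q)}{R(p)R(q)}&&\text{for all finite }\emptyset\ne S\subset\sP.\tag{I}
\end{align}
If \textup{(T)} fails for some $\sP$, then $\cH_\psi(\La)=\infty$. If \textup{(T)} holds for all $\sP$ but \textup{(I)} fails for some $\sP$, then $\cH_\psi(\La)=0$.
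\end{theorem}

The role of the rank of a cusp is played by the \emph{isodiametric exponent}
$$\kappa_\psi(\sP)=\inf\Big\{k>0:\ \sup_{S\subset\sP\text{ finite}}\ \frac{\#S}{\max_{p,q\in S}R(p^{-1}q)^k}<\infty\Big\}\le2\delta_\psi(\sP).$$

\begin{corollary}\label{kappa}
Let $\Ga$ and $\psi$ be as in Theorem \ref{main}, and suppose that $d_\psi$ is bounded.
\begin{enumerate}
\item If each $\sP\in\cP$ satisfies $\kappa_\psi(\sP)<1$ or $\#\{p\in\sP:R(p)\le t\}=O(t)$, then $\nu_\psi$ is a positive multiple of $\cH_\psi$.
\item If $\kappa_\psi(\sP)>1$ for some $\sP\in\cP$, then $\cH_\psi(\La)=0$.
\end{enumerate}
\end{corollary}

Both equivalences in \eqref{morse} fail outside the relatively Morse class. In particular, $\kappa_\psi(\sP)$ cannot be replaced by $2\delta_\psi(\sP)$ in Corollary \ref{kappa}(2), and the quasi-metric condition cannot be dropped from Theorem \ref{main}.

\begin{theorem}\label{example}
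For each of the following properties, there exist a group $\Ga$, Anosov relative to a single subgroup $\sP\simeq\Z^5$, and a symmetric positive combination $\psi$ of fundamental weights with $\delta_\psi(\Ga)=1$, having that property:
\begin{enumerate}
\item $\delta_\psi(\sP)>1/2$, but $\nu_\psi$ is a positive multiple of $\cH_\psi$;
\item $\#\{p\in\sP:\psi(\mu(p))\le T\}\asymp e^{T/2}$, but $\nu_\psi$ is not Ahlfors regular.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\kappa_\psi(\sP)=1$, the answer is given by (I), but we do not know whether (I) is then automatic. We also do not characterize Ahlfors regularity for transverse groups that are not relatively Anosov.
\end{remark}

\subsection*{Critical exponents and Hausdorff dimensions}
Call $\psi$ \emph{proper} if $\psi(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$. The next theorem extends the dimension formula for Anosov groups (\cite{DK}, \cite{DKO}) and the theorem of Bishop and Jones for Kleinian groups \cite{BJ}.

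\begin{theorem}\label{dim}
Let $\Ga$ be $\theta$-transverse and let $\psi\in\fa_\theta^*$ be proper. The Hausdorff dimension of $(\Lc,d_\psi)$ equals $\delta_{\bar\psi}(\Ga)$ if $d_\psi$ is bounded, and is infinite otherwise.
\end{theorem}

\subsection*{On the proof of Theorem \ref{main}}
The main work is to deduce the quasi-metric property from Ahlfors regularity. A peripheral subgroup lies at bounded distance from a unipotent group, on which $R$ is comparable to a product of powers of polynomials. Following Canary, Zhang and Zimmer \cite{CZZ2}, we resolve these polynomials at infinity. Ahlfors regularity implies that $\{R\le t\}$ has volume comparable to $t$, with no logarithmic factor. Hence most of this volume lies in finitely many families of cells, each of which defines a degree function on polynomials.

The upper Ahlfors bound shows that the product of two cells has one of these finitely many degree functions, up to scale. Varying the relative size of the two factors continuously, we find a largest degree function, and it is compatible with the group law. It defines a function $N\gtrsim R$ with $N(xy)\lesssim\max(N(x),N(y))$. The lower Ahlfors bound, applied where $N/R$ is largest, gives $N\lesssim R$.

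\subsection*{Organization}
\begin{itemize}
\item Section \ref{s2} collects facts about transverse groups.
\item Section \ref{s3} proves Theorems \ref{haus} and \ref{dim}.
\item Section \ref{s4} describes $d_\psi$ near parabolic points and proves Theorem \ref{cusp} and Corollary \ref{kappa}.
\item Sections \ref{s5} and \ref{s6} prove the two implications of Theorem \ref{main}.
\item Section \ref{s7} constructs the examples of Theorem \ref{example}.
\end{itemize}

\section{Transverse groups, shadows and conformal premetrics}\label{s2}

In this section $\Ga$ is $\theta$-transverse and $\psi$ is proper. We write $d=d_\psi$ and $|g|=\psi(\mu(g))$. Diameters and balls $B(\xi,r)$ refer to $d$ unless stated otherwise. The notation $X\lesssim Y$ means $X\le CY$ for a constant $C$ depending only on data fixed beforehand, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\subsection*{The compactification}
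The space $\overline\Ga=\Ga\sqcup\La$ is compact and metrizable, and $\Ga$ acts on it as a convergence group (\cite{KLP}, \cite{CZZ1}, \cite{BCZZ}). Fix a compatible metric $\dist$, and let $\mathcal N(x,\e)$ denote its open balls. The convergence property says that for each $\e>0$,
\begin{equation}\label{conv}
\sup\{\dist(\ga x,\ga):x\in\overline\Ga,\ \dist(x,\ga^{-1})\ge\e\}\to0\quad\text{as }\ga\to\infty.
\end{equation}
The set $\La$ is perfect and $\Ga$-minimal. The set of limits of sequences $(\ga_n,\ga_n^{-1})$ with $\ga_n\to\infty$ is closed and $\Ga\times\Ga$-invariant, so it is all of $\La\times\La$.

\subsection*{Cocycles}
Put $\sigma(g,\xi)=\psi(\beta_\xi(g^{-1},e))$. This is a continuous cocycle, and a Patterson--Sullivan measure satisfies $\nu(\ga E)=\int_Ee^{-\sigma(\ga,\xi)}d\nu(\xi)$. Multiplying $g$ on either side by elements of a compact set changes $|g|$ by a bounded amount \cite[Lemma 4.6]{Be}.

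Let $\rho_\alpha$ be the Tits representations, with highest weights $\chi_\alpha$ (see \cite[Section 10]{DKO}). The $\chi_\alpha$, $\alpha\in\theta$, form a basis of $\fa_\theta^*$. For $\psi=\chi_\alpha$, we have $|g|=\log\|\rho_\alpha(g)\|$ and $\sigma(g,\xi)=\log\|\rho_\alpha(g)v\|$, where $v$ is a unit vector in the line attached to $\xi$. If $g_n^{-1}\to\xi$, then every limit of $\rho_\alpha(g_n)/\|\rho_\alpha(g_n)\|$ has rank one, and its kernel is the hyperplane attached to $\xi$. Hence, for any $\psi$, the functions $\sigma(g_n,\cdot)-|g_n|$ are uniformly bounded on compact sets of flags antipodal to $\xi$. In particular,
\begin{equation}\label{add}
\sigma(\ga,\xi)=|\ga|+O_\e(1)\quad\text{if }\ga\in\Ga,\ \xi\in\La,\ \dist(\xi,\ga^{-1})\ge\e.
\end{equation}

Let $\sigma^*$ and $\bar\sigma$ be the cocycles of $\psi\circ\ii$ and $\bar\psi$. By \cite[Section 5]{DKO},
\begin{equation}\label{conf}
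d(\ga\xi,\ga\eta)=e^{-(\sigma(\ga,\xi)+\sigma^*(\ga,\eta))/2}d(\xi,\eta).
\end{equation}
Off the diagonal, $d$ is continuous and positive. So $d\asymp_\e1$ on pairs with $\dist\ge\e$, and a set has the same diameter as its closure. Sets of small $d$-diameter have small $\dist$-diameter, so $\cH^s_\psi$ is a Borel measure. Cutting a Borel set $E$ into pieces on which $\sigma(\ga,\cdot)$ and $\sigma^*(\ga,\cdot)$ are nearly constant, we get from \eqref{conf} that
\begin{equation}\label{hconf}
\cH_\psi^s(\ga E)=\int_Ee^{-s\bar\sigma(\ga,\xi)}d\cH^s_\psi(\xi).
\end{equation}

\subsection*{Shadows}
Following \cite{BCZZ}, define
$$S_\e(\ga)=\ga\big(\La-\mathcal N(\ga^{-1},\e)\big),\qquad\La_\e=\Big\{\xi\in\La:\limsup_{\ga\to\infty}\dist(\ga^{-1}\xi,\ga^{-1})>\e\Big\}.$$
Then $\Lc=\bigcup_{\e>0}\La_\e$. By \eqref{conv}, $\La_\e$ is $\Ga$-invariant and the $\dist$-diameter of $S_\e(\ga)$ tends to $0$ as $\ga\to\infty$. Each point of $\La_\e$ lies in infinitely many $S_\e(\ga)$. By \eqref{add} and \eqref{conf}, for Borel sets $E\subset\ga^{-1}S_\e(\ga)$ and $x,y\in E$,
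\begin{equation}\label{dist}
\nu(\ga E)\asymp_\e e^{-|\ga|}\nu(E),\qquad d(\ga x,\ga y)\asymp_\e e^{-\bar\psi(\mu(\ga))}d(x,y).
\end{equation}

The next lemma is contained in \cite{BCZZ}; we include the short proof.

\begin{lemma}\label{overlap}
For each $\e>0$ there are $\e'>0$ and a finite set $F_\e\subset\Ga$ with the following property. If $S_\e(\ga)\cap S_\e(\ga')\ne\emptyset$ and $|\ga|\le|\ga'|$, then $S_\e(\ga')\subset S_{\e'}(\ga)$. If also $|\ga'|\le|\ga|+1$, then $\ga^{-1}\ga'\in F_\e$.
\end{lemma}
\begin{proof}
Put $g=\ga^{-1}\ga'$, and write a common point of the two shadows as $\ga x=\ga'x'$. By \eqref{add}, $\sigma(g,x')=|\ga'|-|\ga|+O(1)$, which is bounded below.

Consider a sequence of such data with $g\to a\in\La$ and $g^{-1}\to b\in\La$. Then $x\to a$, since otherwise $\sigma(g,x')=-\sigma(g^{-1},x)\to-\infty$ along a subsequence. So $\ga^{-1}$ stays away from $a$, and $\ga'^{-1}=g^{-1}\ga^{-1}\to b$. Therefore $\ga'^{-1}S_\e(\ga')$ stays away from $b$. This gives $\sigma(g,x')=|g|+O(1)\to\infty$, which proves the second claim.

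It also shows that $\ga^{-1}S_\e(\ga')=g\ga'^{-1}S_\e(\ga')$ shrinks to $a=\lim x$. This proves the first claim with $\e'=\e/2$ for all but finitely many $g$. For each remaining $g$, use $g\ga'^{-1}=\ga^{-1}$ and the uniform continuity of $g^{-1}$ on $\overline\Ga$.
\end{proof}

Choosing elements greedily in order of increasing $|\ga|$ gives a Vitali lemma.

\begin{lemma}\label{vitali}
Every $\mathcal A\subset\Ga$ has a subset $\mathcal A'$ such that the shadows $S_\e(\ga)$, $\ga\in\mathcal A'$, are disjoint and $\bigcup_{\ga\in\mathcal A}S_\e(\ga)\subset\bigcup_{\ga\in\mathcal A'}S_{\e'}(\ga)$.
\end{lemma}

Suppose that $\delta_\psi(\Ga)=1$ and $\sum e^{-|\ga|}=\infty$. By \cite[Theorem 1.4]{CZZ1}, $\nu=\nu_\psi$ is ergodic and $\nu(\Lc)=1$. By \eqref{dist}, it has no atoms. Hence for all small $\e$,
\begin{equation}\label{shadow}
\nu(\La_\e)=1\quad\text{and}\quad\nu(S_\e(\ga))\asymp_\e e^{-|\ga|}\quad(\ga\in\Ga).
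\end{equation}

\subsection*{Symmetry of $\psi$}
\begin{proposition}\label{sym}
Suppose that a $(\Ga,\psi)$-Patterson--Sullivan measure $\nu$ is Ahlfors $s$-regular or is a positive multiple of $\cH^s_\psi|_{\Lc}$. If $\psi$ is symmetric, then $s=1$. If $\Ga$ is Zariski dense, then $\psi$ is symmetric.
\end{proposition}
\begin{proof}
Let $g\in\Ga$ be loxodromic, with attracting and repelling points $\xi$ and $\xi^-$. Put $\ell=\sigma(g,\xi)$ and $\bar\ell=\bar\sigma(g,\xi)$. Both are positive, by \eqref{add} and properness.

We claim that $\ell=s\bar\ell$. In the Hausdorff case this follows from \eqref{hconf}, since $\nu$ has full support. In the Ahlfors case, choose a compact $E\subset\La-\{\xi,\xi^-\}$ whose $\langle g\rangle$-translates cover $\La-\{\xi,\xi^-\}$. For $n\ge0$, \eqref{dist} gives $\nu(g^nE)\asymp e^{-n\ell}$, and $d(\xi,\cdot)\asymp e^{-n\bar\ell}$ on $g^nE$. Thus $\nu(B(\xi,e^{-n\bar\ell}))\asymp e^{-n\ell}$, which proves the claim.

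If $\psi$ is symmetric, we get $s=1$. The numbers $\ell$ and $\bar\ell$ are the values of $\psi$ and $\bar\psi$ at the Jordan projection of $g$. If $\Ga$ is Zariski dense, these projections span $\fa$ \cite{Be}, so $\psi=s\bar\psi$ is symmetric.
\end{proof}

\section{Hausdorff measures on conical limit sets}\label{s3}

We keep the assumptions of Section \ref{s2}.

\begin{lemma}\label{unb}
If $d$ is unbounded, then $\cH^s_\psi(\Lc)=\infty$ for all $s>0$.
\end{lemma}
\begin{proof}
By compactness, some point of $\La$ has only neighborhoods of infinite diameter. By minimality and \eqref{conf}, every non-empty open set has infinite diameter. So sets of finite diameter are nowhere dense.

For small $\e$, the set $\bigcap_n\bigcup_{|\ga|\ge n}\operatorname{int}S_\e(\ga)$ is a dense $G_\delta$ contained in $\Lc$. By Baire's theorem, $\Lc$ has no countable cover by sets of finite diameter.
\end{proof}

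If $d$ is bounded, then \eqref{dist} gives
\begin{equation}\label{dsh}
\diam S_\e(\ga)\lesssim_\e e^{-\bar\psi(\mu(\ga))}.
\end{equation}
Covering $\La_\e$ by the shadows of all long elements, we conclude that
\begin{equation}\label{bc}
\textstyle\sum_\ga e^{-s\bar\psi(\mu(\ga))}<\infty\quad\Longrightarrow\quad\cH^s_\psi(\Lc)=0.
\end{equation}

\subsection*{Proof of Theorem \ref{haus}}
Parts (1) and (2) follow from Lemma \ref{unb} and \eqref{bc}. We prove (3). By \eqref{conf}, $\ga$ multiplies both $d_\omega$ and $\nu_\omega$ by the same constant:
\begin{equation}\label{inv}
d_{\ga\omega}(\ga x,\ga y)=e^{\sigma(\ga,\omega)}d_\omega(x,y),\qquad\nu_{\ga\omega}(\ga E)=e^{\sigma(\ga,\omega)}\nu_\omega(E).
\end{equation}

\emph{Step 1: $\cH_\psi|_{\Lc}=c\nu$ for some $0\le c<\infty$.}
Let $\e$ be small, let $E\subset\La_\e$ be Borel, and let $O\supset E$ be open. For any $T$, the shadows $S_\e(\ga)\subset O$ with $|\ga|\ge T$ cover $E$. Lemma \ref{vitali} gives a cover of $E$ by sets $S_{\e'}(\ga)$, $\ga\in\mathcal A'$. By \eqref{dsh} and \eqref{shadow},
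$$\sum_{\ga\in\mathcal A'}\diam S_{\e'}(\ga)\lesssim\sum_{\ga\in\mathcal A'}\nu(S_\e(\ga))\le\nu(O).$$
So $\cH_\psi(E)\lesssim_\e\nu(E)$. Thus $\cH_\psi|_{\Lc}$ is $\sigma$-finite and absolutely continuous with respect to $\nu$. Its density is $\Ga$-invariant by \eqref{hconf}, and hence constant.

\emph{Step 2: $c\ge1/M$.}
Fix $\omega_1\ne\omega_2$ in $\La$. A compact set $E$ of small $\dist$-diameter is uniformly far from some $\omega_i$, and $d(\cdot,\omega_i)$ is nearly constant on $E$. Hence, if $M<\infty$,
\begin{equation}\label{frost}
\nu(E)\le(1+o(1))M\diam E,
\end{equation}
where $o(1)\to0$ as the $\dist$-diameter of $E$ tends to $0$. Summing over a cover of $\Lc$ gives $c\ge1/M$.

\emph{Step 3: $c\le1/M$.}
Fix $\omega$ and a compact $E\subset\La-\{\omega\}$ with $\nu(E)>0$, and put $q=\diam_\omega E/\nu_\omega(E)$. We must show that $c\le q$. First we claim that
\begin{equation}\label{zoom}
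\diam(\ga E)/\nu(\ga E)\to q\quad\text{as }\ga^{-1}\to\omega.
\end{equation}
To see this, pass to a subsequence with $\ga\to a$, and choose $b\in\La-\{a\}$. Then $\ga E$ shrinks to $a$, so the ratio in \eqref{zoom} is asymptotic to $\diam_b(\ga E)/\nu_b(\ga E)$. By \eqref{inv}, this equals $\diam_{\ga^{-1}b}E/\nu_{\ga^{-1}b}(E)$, which tends to $q$ because $\ga^{-1}b\to\omega$.

Let $W$ be a neighborhood of $\omega$ in $\overline\Ga$. Call a set $\ga E$ \emph{admissible} if $\ga^{-1}\in W$. We show that there is $c_0>0$ such that every open $O\subset\La$ contains finitely many disjoint admissible sets of total measure at least $c_0\nu(O)$.

Choose $a_1,a_2\in\La$ and $\e$ satisfying \eqref{shadow} with $\dist(a_1,a_2)\ge4\e$. Choose $g_i\in\Ga$ with $(g_i,g_i^{-1})$ so close to $(a_i,\omega)$ that
$$g_iE\subset\mathcal N(a_i,\e)\quad\text{and}\quad g_i^{-1}(\overline\Ga-\mathcal N(a_i,\e))\subset W.$$
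Each $\ga\in\Ga$ satisfies $\dist(\ga^{-1},a_i)\ge2\e$ for some $i$. For this $i$, the set $\ga g_iE$ is admissible, lies in $S_\e(\ga)$, and has measure $\gtrsim e^{-|\ga|}$. By Lemma \ref{vitali} and \eqref{shadow}, $O$ contains finitely many disjoint shadows $S_\e(\ga)$ with $\sum e^{-|\ga|}\gtrsim\nu(O)$. This gives $c_0$.

Start with $O=\La$, remove the compact sets just found, and repeat. We obtain disjoint admissible sets $\ga_jE$ whose union has full $\nu$-measure. By Step 1, the rest of $\Lc$ is $\cH_\psi$-null. As $W$ shrinks, \eqref{zoom} and \eqref{dist} show that $\sup_j\diam(\ga_jE)\to0$ and $\sum_j\diam(\ga_jE)\to q$. Hence $c\le q$.

Finally, if $M<\infty$, then $\nu(E)\lesssim\diam E$. This is \eqref{frost} for sets of small $\dist$-diameter, and all other sets have $\diam E\gtrsim1$. Conversely, the inequality $\nu(E)\le C\diam E$ gives $c\ge1/C$, so $M<\infty$. \qed

\subsection*{Proof of Theorem \ref{dim}}
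By Lemma \ref{unb} and \eqref{bc}, only the lower bound remains. Since $d_{\bar\psi}(\xi,\eta)^2=d_\psi(\xi,\eta)d_\psi(\eta,\xi)$, diameters for $d_\psi$ dominate those for $d_{\bar\psi}$. So we may assume that $\psi$ is symmetric. We use a free semigroup, as in \cite{BJ} and \cite{Sk}.

Let $0<s<s'<\delta_\psi(\Ga)$. By compactness, there is $(a,b)\in\La\times\La$ such that $\sum e^{-s'|\ga|}$ diverges when $(\ga,\ga^{-1})$ is restricted to any neighborhood of $(a,b)$. The pair $(ga,b)$ has the same property for each $g\in\Ga$, so we may assume $\dist(a,b)=6\e>0$. Put
$$Z=\{x\in\La:\dist(x,a)\le2\e\},$$
$$A_n=\{\ga\in\mathcal N(a,\e):\ga^{-1}\in\mathcal N(b,\e),\ n\le|\ga|<n+1\}.$$
Then $\limsup e^{-sn}\#A_n=\infty$. For large $n$, every $\ga\in A_n$ satisfies
$$\ga Z\subset Z\cap S_\e(\ga),\qquad\ga^{-1}(\overline\Ga-\mathcal N(a,2\e))\subset\mathcal N(b,2\e),\qquad\sigma(\ga,\cdot)\le n+C\text{ on }Z,$$
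with $C$ independent of $n$. By Lemma \ref{overlap}, for a suitable $n$ there is $\mathcal A\subset A_n$ of cardinality $k\ge\max(2,e^{s(n+C)})$ such that the sets $\ga Z$, $\ga\in\mathcal A$, are disjoint.

Distinct words in $\mathcal A$ are distinct elements of $\Ga$. Each non-empty word $w$ has $w^{-1}\in\mathcal N(b,2\e)$, so $wZ\subset S_\e(w)$. Thus infinite words parametrize a Cantor set in $\Lc$. Give it the uniform Bernoulli measure. If two of its points have a longest common prefix of length $j$, then by \eqref{conf} their distance is $\gtrsim e^{-j(n+C)}\ge k^{-j/s}$. Hence every set $E$ has measure $\lesssim(\diam E)^s$, and $\cH^s_\psi(\Lc)>0$. \qed

\section{Conformal premetrics near parabolic points}\label{s4}

In Sections \ref{s4}--\ref{s6}, $\Ga$ is $\theta$-Anosov relative to $\cP$, the form $\psi$ is symmetric with $\delta_\psi(\Ga)=1$, and $\nu=\nu_\psi$. The set $\La-\Lc$ is countable, so it is null for both $\nu$ and $\cH_\psi$. Note that $R(\ga^{-1})=R(\ga)\gtrsim1$ on $\Ga$.

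\subsection*{Cusp coordinates}
Let $\sP\in\cP$ have fixed point $\xi_\sP$, which is its only accumulation point in $\overline\Ga$. Choose a compact $Z=Z_\sP\subset\La-\{\xi_\sP\}$ with $\sP Z=\La-\{\xi_\sP\}$. The translates of $Z$ have bounded overlap, and $\nu(Z)>0$. Choose a finite symmetric set $F=F_\sP\subset\sP$ containing $e$ such that $\dist(Z,gZ)$ is bounded below for $g\in\sP-F$. For $S\subset\sP$ and $p,q\in\sP$, put
$$m(S)=\sum_{p\in S}R(p)^{-2},\qquad D(p,q)=\frac{R(p^{-1}q)}{R(p)R(q)}.$$
If $p^{-1}q\in F$, then $D(p,q)\asymp R(p)^{-2}$. Condition (T) says that $D\lesssim1$, and it implies $D(p,q)\gtrsim R(p)^{-2}$ for all $p,q$.

\begin{lemma}\label{coord}
We have $\sigma(\cdot,\xi_\sP)=0$ on $\sP$, and $\nu(\bigcup_{p\in S}pZ)\asymp m(S)$. For $x\in pZ$ and $y\in qZ$,
$$d(x,\xi_\sP)\asymp R(p)^{-1},\qquad d(x,y)\asymp D(p,q)\,d(p^{-1}x,p^{-1}y).$$
In particular, $d(x,y)\asymp D(p,q)$ if $p^{-1}q\notin F$.
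\end{lemma}
\begin{proof}
By \eqref{add}, $\sigma(p,z)=|p|+O(1)$ for $p\in\sP$ and $z\in Z$. This gives the estimate for $\nu$.

The map $\sigma(\cdot,\xi_\sP)$ is a homomorphism on $\sP$. If $p$ has infinite order, then $p^kz\to\xi_\sP$, so the cocycle identity gives $\sigma(p,\xi_\sP)=\lim|p^n|/n\ge0$. The same holds for $p^{-1}$, so the homomorphism vanishes.

The remaining estimates follow from \eqref{conf} and
$$\sigma(p,p^{-1}y)=\sigma(q,q^{-1}y)-\sigma(p^{-1}q,q^{-1}y)=|q|-|p^{-1}q|+O(1).\qedhere$$
\end{proof}

Consequently, if $d$ is bounded, there is $C_0\ge1$ such that for $x\in pZ$ and $y\in qZ$,
\begin{equation}\label{comp}
d(x,y)<C_0D(p,q),\qquad D(p,q)\le C_0\max(d(x,y),R(p)^{-2}).
\end{equation}
Put $V(p,r)=m(\{q\in\sP:D(p,q)\le r\})$. For $x\in pZ$ and $r\ge R(p)^{-2}$, \eqref{comp} gives
\begin{equation}\label{balls}
V(p,r)\lesssim\nu(B(x,C_0r)),\qquad\nu(B(x,r))\lesssim V(p,C_0r).
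\end{equation}

\subsection*{Reduction to the cusps}
Call $E\subset\Lc$ \emph{$\sP$-spread} if it is contained in no set $pF_\sP Z_\sP$ with $p\in\sP$.

\begin{lemma}\label{reduce}
For all small $\e>0$, the following hold.
\begin{enumerate}
\item If $E\subset\Lc$ has at least two points, there is $\ga\in\Ga$ with $E\subset S_\e(\ga)$ such that $\ga^{-1}E$ has $\dist$-diameter at least $\e$ or is $\sP$-spread for some $\sP\in\cP$.
\item For each $\xi\in\Lc$ there is a sequence $\ga_i\to\infty$ with $\ga_0=e$ and $\xi\in S_\e(\ga_i)$, such that each $\ga_i^{-1}\ga_{i+1}$ lies in a fixed finite set or in some $\sP\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the cusped space of Groves and Manning \cite{GM}, obtained by gluing a combinatorial horoball to each coset $\ga\sP$ in a Cayley graph of $\Ga$. It is a proper hyperbolic graph with boundary $\La$, and the closure of $\Ga$ in $Y\cup\partial Y$ is $\overline\Ga$.

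For each $r$ there is $\e>0$ such that a geodesic ray or line with ends in $\overline\Ga$ that passes within $r$ of $e$ has ends at $\dist\ge\e$. In particular, $\xi\in S_\e(\ga)$ if a ray $[e,\xi)$ passes within $r$ of $\ga$. A ray to a conical point does not remain in one horoball. So its successive vertices in $\Ga$ give (2).

For (1), note that the geodesics with both ends in $F_\sP Z_\sP$ do not accumulate at $\xi_\sP$. Hence they, and their $\sP$-translates, penetrate the horoball over $\sP$ to depth at most some $r_0$, which we may take independent of $\sP$.

Choose $\xi\ne\eta$ in $E$ whose Gromov product at $e$ is within $1$ of the infimum over $E$. Let $z$ be a vertex of $[e,\xi)$ whose distance from $e$ is within $1$ of this product. There is $r_1$, depending only on $Y$, such that a geodesic $(\xi,\eta)$ passes within $r_1$ of $z$, and every ray from $e$ to a point of $E$ passes within $r_1$ of each point of $[e,z]$.

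If $z$ is within $r_0+r_1$ of some $\ga\in\Ga$, then $E\subset S_\e(\ga)$ and $\dist(\ga^{-1}\xi,\ga^{-1}\eta)\ge\e$. Otherwise, let $\ga$ be the last vertex of $[e,z]$ in $\Ga$. Again $E\subset S_\e(\ga)$. Now $z$ lies in the horoball over some coset $\ga\sP$, and $(\ga^{-1}\xi,\ga^{-1}\eta)$ reaches depth greater than $r_0$ over $\sP$. So $\ga^{-1}E$ is $\sP$-spread.
\end{proof}

We will also use a standard Ptolemy inequality. Let $h\ge0$ be a symmetric function satisfying $h(x,y)\le A\max(h(x,z),h(z,y))$ for all $x,y,z$. Then
\begin{equation}\label{ptol}
h(x,y)h(z,w)\le A^2\max\big(h(x,z)h(y,w),\,h(x,w)h(y,z)\big).
\end{equation}
Indeed, by symmetry we may assume that $h(x,z)$ is the smallest of the four factors on the right. Then $h(x,y)\le Ah(y,z)$ and $h(z,w)\le Ah(x,w)$.

\begin{proposition}\label{qm}
The premetric $d$ is bounded if and only if every $\sP\in\cP$ satisfies \textup{(T)}. It is a quasi-metric if and only if every $\sP\in\cP$ satisfies
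\begin{equation}
R(pq)\lesssim\max(R(p),R(q))\quad\text{for all }p,q\in\sP.\tag{Q}
\end{equation}
\end{proposition}
\begin{proof}
If $d$ is bounded, then $D\lesssim1$ by Lemma \ref{coord}. Conversely, assume (T), and apply Lemma \ref{reduce}(1) to a pair of conical points $x,y$. In both alternatives $d(\ga^{-1}x,\ga^{-1}y)\lesssim1$, so $d(x,y)\lesssim1$ by \eqref{dist}. The bound extends to $\La$ by continuity.

Suppose that $d$ is a quasi-metric. It is bounded, because any two points are both far from one of three fixed points. Put $\omega=\xi_\sP$. Then $d_\omega$ is a quasi-metric by \eqref{ptol}, and it is $\sP$-invariant by \eqref{inv}. For fixed $x\in Z$, Lemma \ref{coord} gives $1+d_\omega(x,px)\asymp R(p)$. Applying the quasi-metric inequality to $x,px,pqx$ gives (Q).

Now assume (Q). It implies (T), so $d$ is bounded. By continuity, it suffices to prove $d(x,y)\lesssim r:=\max(d(x,z),d(z,y))$ for distinct conical points. By Lemma \ref{reduce}(1) and \eqref{dist}, we may assume that $\{x,y,z\}$ has $\dist$-diameter at least $\e$ or is $\sP$-spread. In the first case $r\gtrsim1$, and we are done.

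In the second case, let $x\in pZ$, $y\in qZ$ and $z\in gZ$. One of $x,y$ lies outside $gFZ$, so $R(g)^{-2}\lesssim r$ by Lemma \ref{coord} and (T). By \eqref{comp}, both $D(g,p)$ and $D(g,q)$ are $\lesssim r$. Apply \eqref{ptol} to $h(p,q)=R(p^{-1}q)$ and the points $p,q,g,e$. This gives $D(p,q)\lesssim r$, so $d(x,y)\lesssim r$.
\end{proof}

\subsection*{Proof of Theorem \ref{cusp}}
By Proposition \ref{qm} and Theorem \ref{haus}, we may assume that $d$ is bounded. We must show that (I) holds for all $\sP$ if and only if $\nu(E)\lesssim\diam E$ for all Borel sets $E$.

Applying the latter inequality to $E=\bigcup_{p\in S}pZ$ gives (I), by Lemma \ref{coord} and \eqref{comp}.

Conversely, assume (I). We may suppose that $E\subset\Lc$ and $\#E\ge2$. By Lemma \ref{reduce}(1) and \eqref{dist}, we may also suppose that $E$ has $\dist$-diameter at least $\e$, in which case the inequality is trivial, or that $E$ is $\sP$-spread. In the latter case, let $S=\{p\in\sP:pZ\cap E\ne\emptyset\}$. For each $p\in S$ there is $q\in S$ with $p^{-1}q\notin F$, and so $R(p)^{-2}\lesssim D(p,q)\lesssim\diam E$. By \eqref{comp}, $D\lesssim\diam E$ on all of $S\times S$. Applying (I) to finite subsets of $S$, we get $\nu(E)\lesssim m(S)\lesssim\diam E$. \qed

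\subsection*{Proof of Corollary \ref{kappa}}
(1) We verify (I). Let $S\subset\sP$ be finite and put $\Delta=\max_{S\times S}D$.

Suppose that $\kappa_\psi(\sP)<k<1$, and let $S_j=\{p\in S:2^j\le R(p)<2^{j+1}\}$. For $p,q\in S_j$ we have $R(p^{-1}q)\le4^{j+1}\Delta$, so $m(S_j)\lesssim4^{-j}(4^j\Delta)^k$. If $S_j\ne\emptyset$, then $4^{-j}\le4\Delta$, because $D(p,p)=R(p)^{-2}$. Summing over these $j$ gives $m(S)\lesssim\Delta$.

Suppose instead that $\#\{R\le t\}\lesssim t$. Let $p_0$ minimize $R$ on $S$. Each $q\in S$ with $2^j\le R(q)/R(p_0)<2^{j+1}$ satisfies $R(p_0^{-1}q)\le2^{j+1}\Delta R(p_0)^2$. So these $q$ contribute $\lesssim2^{-j}\Delta$ to $m(S)$. Now sum over $j\ge0$.

(2) Put $\omega=\xi_\sP$ and $E=\bigcup_{p\in S}pZ$. By \eqref{inv} and Lemma \ref{coord}, $\nu_\omega(E)\asymp\#S$ and $\diam_\omega E\lesssim\max_{p,q\in S}R(p^{-1}q)$. So $\kappa_\psi(\sP)>1$ forces $M=\infty$. \qed

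\section{Ahlfors regularity for quasi-metrics}\label{s5}

In this section we prove that (2) implies (1) in Theorem \ref{main}.

\subsection*{Unipotent models of the cusps}
We may divide $G$ by its center and by the simple factors contained in $P_\theta$. This changes $\Ga$ by a finite kernel and leaves $\La$, $d$ and $R$ unchanged. Then each $\sP\in\cP$ is a cocompact lattice in a closed subgroup $\mathsf L\ltimes\sU$ of $G$, where $\mathsf L$ is compact and $\sU$ is connected and unipotent (\cite[Section 4]{CZZ2}, \cite[Theorem 8.1]{ZZ1}).

Identify $\sU$ with its Lie algebra $\fu\simeq\R^n$. The group law is polynomial, and Haar measure is Lebesgue measure. For $\alpha\in\theta$, the squared Hilbert--Schmidt norm $f_\alpha$ of $\rho_\alpha|_\sU$ is a positive polynomial. So there are real numbers $c_\alpha$ with $R\asymp\prod_\alpha f_\alpha^{c_\alpha}$ on $\sU$. On $\sU$, we redefine $R$ to be this product. It is continuous and proper, and $R(x^{-1})\asymp R(x)$.

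There is a compact set $\mathsf C$ with $\sP\subset\sU\mathsf C$ and $\sU\subset\sP\mathsf C$. If $x\in p\mathsf C$ and $y\in q\mathsf C$, then $R(x)\asymp R(p)$ and $R(x^{-1}y)\asymp R(p^{-1}q)$. Hence (T) and (Q) hold on $\sP$ if and only if they hold on $\sU$. Likewise, estimates for counting measure on $\sP$ that involve only these quantities are equivalent, up to changing constants, to the same estimates for Haar measure on $\sU$.

For relatively Morse groups, the following lemma is due to Wang \cite{W2}, whose main tool is also (Q).

\begin{lemma}\label{pure}
If $\sP$ satisfies \textup{(Q)}, then $\#\{p\in\sP:R(p)\le t\}\asymp t^{2\delta_\psi(\sP)}$ for large $t$.
\end{lemma}
\begin{proof}
Let $B_t=\{X\in\fu:R(X)\le t\}$. Choose $X_1,\dots,X_n\in B_t$ maximizing $\Delta(t)=|\det(X_1,\dots,X_n)|$. By Cramer's rule, $\vol B_t\le2^n\Delta(t)$.

The polynomial map $\Psi(s)=\exp(s_1X_1)\cdots\exp(s_nX_n)$ has bounded degree, and its Jacobian at $0$ is $\pm\Delta(t)$. Let $\|h\|$ be the maximum of $|h|$ on $[0,1]^n$. For polynomials of bounded degree, compactness gives three facts: $\|h_1h_2\|\asymp\|h_1\|\|h_2\|$; the norm $\|h\|$ is comparable to the maximum of $|h|$ on a fixed finite grid of integer points; and $|h|\gtrsim_\eta\|h\|$ outside a subset of the cube of measure $\eta$.

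Applying the first two facts to $\prod_\alpha f_\alpha\circ\Psi$, we find a grid point at which every $f_\alpha\circ\Psi$ is comparable to its norm. At that point $R\circ\Psi\lesssim t$ by (Q). By the third fact, on half of the cube we have both $R\circ\Psi\lesssim t$ and $|\operatorname{Jac}\Psi|\gtrsim\Delta(t)$. The area formula and B\'ezout's theorem give $\vol B_{Ct}\gtrsim\Delta(t)$.

The function $\Delta$ is definable in the real field with real power functions. This structure is o-minimal and polynomially bounded, so $\Delta(t)\sim ct^k$ for some $c>0$ and $k$ \cite{Mi}. Hence $\vol B_t\asymp t^k$, and necessarily $k=2\delta_\psi(\sP)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}, $(2)\Rightarrow(1)$}
By Proposition \ref{qm} and Lemma \ref{pure}, each $\sP$ satisfies (Q), with some constant $A\ge1$, and $\#\{R\le t\}\asymp t$. By Corollary \ref{kappa}, $\nu$ is a positive multiple of $\cH_\psi$, and $\nu(E)\lesssim\diam E$ by Theorem \ref{haus}. Since $d$ is a quasi-metric, $\nu(B(\xi,r))\lesssim r$.

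For the lower bound, we first show that
\begin{equation}\label{Vlow}
V(p,r)\gtrsim r\quad\text{for }R(p)^{-2}\le r\le1.
\end{equation}
If $rR(p)>A$, then every $q$ with $R(q)\ge A/r$ has $D(p,q)\le r$, and these $q$ have total mass $\gtrsim r$. If $rR(p)\le A$, consider the elements $g$ with $R(g)\le rR(p)^2/(2A^2)$. By (Q), they satisfy $R(p)/A\le R(pg)\le AR(p)$, and so $D(p,pg)\le r$. Together with $g=e$, there are $\gtrsim rR(p)^2$ of them. This proves \eqref{Vlow}.

Let $\xi\in\Lc$ and $0<r<\diam\La$. Take $\e$ and $\ga_i$ from Lemma \ref{reduce}(2), with $\e$ satisfying \eqref{shadow}, and put $t_i=e^{-|\ga_i|}$. Fix $A_1>\diam\La$ such that $\diam S_\e(\ga)<A_1e^{-|\ga|}$ for all $\ga$. Choose $i$ with $A_1t_{i+1}\le r<A_1t_i$. Then $S_\e(\ga_{i+1})\subset B(\xi,r)$, so
\begin{equation}\label{next}
\nu(B(\xi,r))\gtrsim t_{i+1}.
\end{equation}
If $g=\ga_i^{-1}\ga_{i+1}$ lies in the fixed finite set, then $t_{i+1}\asymp t_i\gtrsim r$ and we are done.

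Otherwise $g\in\sP$ for some $\sP$. Let $\xi'=\ga_i^{-1}\xi\in pZ$. By \eqref{add} and the cocycle identity,
$$|\ga_{i+1}|-|\ga_i|=\sigma(g,g^{-1}\xi')+O(1)=|p|-|g^{-1}p|+O(1).$$
Hence $t_{i+1}\gtrsim t_iR(p)^{-2}$. Put $r'=cr/t_i$, where $c$ is a small constant. Then $r'\le1$ and $B(\xi',C_0r')\subset\ga_i^{-1}S_{\e/2}(\ga_i)$, and $\ga_i$ maps this ball into $B(\xi,r)$. If $r'\ge R(p)^{-2}$, then \eqref{dist}, \eqref{balls} and \eqref{Vlow} give $\nu(B(\xi,r))\gtrsim t_ir'\asymp r$. If $r'<R(p)^{-2}$, then $r\lesssim t_{i+1}$ and \eqref{next} applies.

Finally, by Lemma \ref{coord}, each parabolic point is a $d$-limit of conical points. Since $d$ is a quasi-metric, the lower bound extends to balls centered at parabolic points. \qed

\section{Ahlfors regularity forces the quasi-metric property}\label{s6}

In this section we assume that $\nu$ is Ahlfors $s$-regular. Then $s=1$ by Proposition \ref{sym}. Since $\nu$ is finite, $d$ is bounded, so (T) holds. Fix $\sP\in\cP$ and its unipotent model $\sU$. We prove that $\delta_\psi(\sP)=1/2$ and that (Q) holds on $\sU$. By Proposition \ref{qm}, this will complete the proof of Theorem \ref{main}.

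\begin{lemma}\label{three}
For large $t$, we have
\begin{equation}\label{growth}
\vol\{R\le t\}\asymp t;
\end{equation}
in particular, $\delta_\psi(\sP)=1/2$. For all $x\in\sU$ and $t,t'\ge1$,
\begin{equation}\label{upper}
\vol\{y:R(y)\le t,\ R(y^{-1}x)\le t'\}\lesssim tt'/R(x).
\end{equation}
There is $C_1\ge1$ such that, whenever $R(x)$ is large,
\begin{equation}\label{lower}
\int_{\Omega(x)}\frac{dy}{R(y)^2}\gtrsim\frac1{R(x)},\qquad\Omega(x)=\{y:R(y^{-1}x)\le C_1R(y)\le C_1^2R(x)\}.
\end{equation}
Finally, for each fixed $y\in\sU$,
\begin{equation}\label{harnack}
R(xy)/R(x)\to1\quad\text{as }x\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove the first three statements on $\sP$. Lemma \ref{coord}, applied to balls centered at $\xi_\sP$, gives $m(\{R>t\})\asymp1/t$ for large $t$. This implies \eqref{growth}.

By \eqref{balls}, $V(p,r)\lesssim r$ for $r\ge R(p)^{-2}$. Since $D(p,q)\gtrsim R(p)^{-2}$, the same bound holds for all $r>0$. The elements $q$ with $2^j\le R(q)<2^{j+1}$ and $R(q^{-1}p)\le t'$ satisfy $D(p,q)\le2^{-j}t'/R(p)$. So their number is $\lesssim2^jt'/R(p)$. Summing over $2^j\le t$ gives \eqref{upper}.

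By \eqref{balls} again, $V(p,C_0/R(p))\gtrsim1/R(p)$. This is the mass of the set of $q$ with $R(q^{-1}p)\le C_0R(q)$. The elements with $R(q)>C_1R(p)$ have mass $\lesssim1/(C_1R(p))$, so they can be discarded when $C_1$ is large. This gives \eqref{lower}.

As $x\to\infty$ in $\sU$, we have $x^{-1}\to\xi_\sP$, because $\sU\subset\sP\mathsf C$. In particular $\sU$ fixes $\xi_\sP$. Any limit $T$ of $\rho_\alpha(x)/\|\rho_\alpha(x)\|$ has rank one, and its kernel is the hyperplane attached to $\xi_\sP$. The unipotent map $\rho_\alpha(y)$ preserves this hyperplane, so $T\rho_\alpha(y)=T$. Thus $f_\alpha(xy)/f_\alpha(x)\to1$, which gives \eqref{harnack}.
\end{proof}

\subsection*{Dominant charts}
We apply Hironaka's resolution of singularities \cite{Hi} to the $f_\alpha$ and the hyperplane at infinity in the projective completion of $\fu$, and split the resulting charts into orthants. This gives finitely many injective analytic maps $\phi:(0,1]^n\to\fu$ with the following properties. Their images cover $\fu$ up to a null set. Each coordinate of $\phi$ is a Laurent monomial times a function analytic near $[0,1]^n$. Finally, there are $a,b\in\R^n$, depending on $\phi$, such that
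$$R(\phi(z))\asymp\prod_iz_i^{-a_i},\qquad|\operatorname{Jac}\phi(z)|\asymp\prod_iz_i^{-b_i-1}.$$

Since $R\gtrsim1$, all $a_i\ge0$. By \eqref{growth}, we have $b_i\le a_i$, with strict inequality when $a_i=0$. Moreover, $b_i=a_i$ holds for at most one index, since two such indices would give $\vol\{R\le t\}\gtrsim t\log t$. If there is no such index, the chart contributes $o(t)$ to $\vol\{R\le t\}$, by dominated convergence. Otherwise we call the chart \emph{dominant} and assume that the index is $1$. By \eqref{growth}, dominant charts exist.

Put $\cY=(0,\infty)\times(0,1]^{n-1}$. By a \emph{box} we mean a compact product of non-degenerate intervals in $\cY$. For a dominant chart, define
$$\phi_t(v)=\phi(t^{-1/a_1}v_1,v_2,\dots,v_n).$$
On each box, for large $t$, we have $R\circ\phi_t\asymp t$ and $|\operatorname{Jac}\phi_t|\asymp t$. More precisely,
$$R\circ\phi_t\asymp t\prod_iv_i^{-a_i},\qquad|\operatorname{Jac}\phi_t|\asymp t\prod_iv_i^{-b_i-1}$$
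wherever $\phi_t$ is defined. The last product is integrable on $\{v\in\cY:\prod v_i^{-a_i}\le C\}$, because $b_1=a_1$ and $b_i<a_i$ for $i>1$. Hence for every $\eta>0$ there is a box $\cY_\eta$ such that, for large $t$,
\begin{equation}\label{bulk}
\vol\Big(\{R\le t\}-\bigcup_{\phi\text{ dominant}}\phi_t(\cY_\eta)\Big)\le\eta t.
\end{equation}

\subsection*{Degree functions}
Let $\cV$ be the span of all two-sided translates of the constants, the linear functions and the $f_\alpha$. It is a finite-dimensional space of polynomials. Let $\phi$ be dominant and let $0\ne f\in\cV$. Expanding $f\circ\phi$ in powers of $z_1$ gives
$$f(\phi_t(v))=t^{w_\phi(f)}\big(\hat f(v)+o(1)\big),$$
uniformly on boxes. Here $w_\phi(f)\in\R$, and $\hat f$ is a non-zero analytic function, homogeneous of degree $-a_1w_\phi(f)$ in $v_1$. Note that $\sum_\alpha c_\alpha w_\phi(f_\alpha)=1$.

The function $w_\phi$ defines a filtration of $\cV$. If $(g_j)$ is a basis adapted to this filtration, then the functions $\hat g_j$ are linearly independent. Let $\mathcal D$ be the finite set of the functions $w_\phi$.

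Let $\phi,\phi'$ be dominant charts with adapted bases $(g_j)$ and $(g'_k)$. For $0\ne f\in\cV$, write $f(xy)=\sum c_{jk}g_j(x)g'_k(y)$. For $\tau\ge0$, set
$$w_\tau(f)=\max\{w_\phi(g_j)+\tau w_{\phi'}(g'_k):c_{jk}\ne0\},\qquad u(\tau)=\sum_\alpha c_\alpha w_\tau(f_\alpha).$$
These are continuous in $\tau$. For $\tau>0$, the function $t^{-w_\tau(f)}f(\phi_t(v)\phi'_{t^\tau}(v'))$ converges, uniformly on products of boxes, to an analytic function of $(v,v')$. The limit is non-zero because the products $\hat g_j(v)\hat g'_k(v')$ are linearly independent.

\begin{lemma}\label{product}
For $\tau>0$, we have $\max(1,\tau)\le u(\tau)\le1+\tau$. The function $w_\tau/u(\tau)$ belongs to $\mathcal D$ and does not depend on $\tau$.
\end{lemma}
\begin{proof}
Write $u=u(\tau)$. Choose a product of two boxes on which the limit functions of all the $f_\alpha$ have no zeros. Let $(v,v')$ be uniformly distributed on it, and put $x_t=\phi_t(v)\phi'_{t^\tau}(v')$. Then $R(x_t)\asymp t^u$. By (T), $u\le1+\tau$. The range of $x_t$ has volume $\gtrsim t^{\max(1,\tau)}$, so $u\ge\max(1,\tau)$ by \eqref{growth}.

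The two factors of $x_t$ are independent, with densities $\lesssim t^{-1}$ and $\lesssim t^{-\tau}$. They are supported in $\{R\le Ct\}$ and $\{R\le Ct^\tau\}$. By \eqref{upper}, $x_t$ has density $\lesssim t^{-u}$. Now apply \eqref{bulk} at level $Ct^u$, with $\eta$ small. We obtain a dominant chart $\phi''$ and $c>0$ such that, along a sequence $t\to\infty$, the event $x_t\in\phi''_{Ct^u}(\cY_\eta)$ has probability at least $c$.

Fix $0\ne f\in\cV$. The zero set of a non-zero analytic function is null, so $|f(x_t)|\asymp t^{w_\tau(f)}$ outside an event of probability $c/3$. Similarly, $|f|\asymp t^{uw_{\phi''}(f)}$ on $\phi''_{Ct^u}(\cY_\eta)$ outside a subset whose volume is an arbitrarily small multiple of $t^u$. By the density bound, we can arrange that $x_t$ lies in this subset with probability at most $c/3$. So both estimates hold at some point, for arbitrarily large $t$, and $w_\tau(f)=uw_{\phi''}(f)$.

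Thus $w_\tau/u(\tau)\in\mathcal D$. For each $f$, the function $\tau\mapsto w_\tau(f)/u(\tau)$ is continuous and takes finitely many values, so it is constant.
\end{proof}

From now on, fix a dominant chart $\phi$ for which $w=w_\phi$ is maximal in $\mathcal D$ for the pointwise partial order. Fix also an adapted basis $(g_j)$ and a box $\cY_0$.

\begin{lemma}\label{idem}
\begin{enumerate}
\item We have $w_{\phi'}\le w$ for every dominant chart $\phi'$.
\item We have $w(f)>0$ for every non-constant $f\in\cV$.
\item If $f(xy)=\sum c_{jk}g_j(x)g_k(y)$ and $c_{jk}\ne0$, then $w(g_j)+w(g_k)\le w(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{product} to $\phi$ and $\phi'$, and let $\tilde w\in\mathcal D$ be the common value of $w_\tau/u(\tau)$. Letting $\tau\to0$ gives
$$\tilde w(f)=w_0(f)=\max_{y\in\sU}w(f(\,\cdot\,y))\ge w(f).$$
By maximality, $\tilde w=w$. In particular, right translations do not increase $w$. Letting $\tau\to\infty$ gives $w(f)=\max_xw_{\phi'}(f(x\,\cdot\,))\ge w_{\phi'}(f)$.

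(2) The subspace $\{f:w(f)\le0\}\cup\{0\}$ contains the constants and is invariant under right translations, which act unipotently. Suppose that it contains a non-constant function. Then it contains one that is fixed modulo constants, and hence a non-zero homomorphism $\ell:\sU\to\R$. For large $t$, we have $|\ell|\le C$ on $\phi_t(\cY_0)$.

Choose $y_k$ with $\ell(y_k)=3kC$. For any $J$, the sets $\phi_t(\cY_0)y_k$, $1\le k\le J$, are disjoint, and each has volume $\asymp t$. By \eqref{harnack}, for large $t$ they lie in $\{R\le C't\}$, with $C'$ independent of $J$. For large $J$, this contradicts \eqref{growth}.

(3) Take $\phi'=\phi$, so that $w_1=u(1)w$. Let $\ell\ne0$ be a linear function vanishing on $[\fu,\fu]$. Then $\ell(xy)=\ell(x)+\ell(y)$, so $w_1(\ell)\le w(\ell)$. Since $w(\ell)>0$, we get $u(1)\le1$. Thus $w_1=w$, which is the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$}
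By Lemma \ref{idem}(2), we may take $g_0=1$, and then $w(g_j)>0$ for $j\ge1$. Define
$$N(x)=\max\Big(1,\ \max_{j\ge1}|g_j(x)|^{1/w(g_j)}\Big).$$
Lemma \ref{idem}(3) gives
\begin{equation}\label{ultra}
N(xy)\lesssim\max(N(x),N(y)).
\end{equation}
The function $k\mapsto g_j(x^k)$ is a polynomial of bounded degree. Interpolating from positive values of $k$ gives $N(x^{-1})\lesssim N(x)$. By \eqref{ultra}, it remains to prove that $R\asymp N$.

\emph{Step 1: $R\lesssim N$.}
Define norms on $\cV$ by $\|\sum\lambda_jg_j\|_t=\max_j|\lambda_j|t^{w(g_j)}$. Suppose that $N(x)\le t$, with $t$ large. By Lemma \ref{idem}(3), the left translations by $x$ and $x^{-1}$ have bounded operator norm for $\|\cdot\|_t$. Hence $\|f_\alpha(x\,\cdot\,)\|_t\asymp t^{w(f_\alpha)}$.

If $\|f\|_t=1$, then $f\circ\phi_t$ is uniformly close on $\cY_0$ to a function $\sum\lambda_j\hat g_j$ with $\max|\lambda_j|=1$. These functions form a compact family of non-zero analytic functions. So $|f\circ\phi_t|\asymp1$ outside a subset of $\cY_0$ of any prescribed small measure, uniformly in $f$.

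It follows that $R(x\phi_t(v))\asymp t$ for $v$ in half of $\cY_0$. The corresponding points $y=x\phi_t(v)$ fill a set of volume $\gtrsim t$, on which $R(y)\lesssim t$ and $R(y^{-1}x)\lesssim t$. By \eqref{upper}, $R(x)\lesssim t$.

\emph{Step 2: $N\lesssim R$.}
By Lemma \ref{idem}(1), $N\lesssim_\eta t$ on $\phi'_t(\cY_\eta)$ for every dominant chart $\phi'$. So \eqref{bulk} gives
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{t\to\infty}t^{-1}\vol\{R\le t,\ N\ge Lt\}=0.
\end{equation}
Suppose that $N/R$ is unbounded. Let $x$ maximize $N/R$ on $\{R\le T\}$, and put $L=N(x)/R(x)$. As $T\to\infty$, both $L$ and $R(x)$ tend to infinity.

We claim that $R(y)\gtrsim R(x)$ for all $y\in\Omega(x)$. We may suppose that $C_1R(y)\le R(x)$. Then both $y$ and $y^{-1}x$ lie in $\{R\le T\}$, and \eqref{ultra} gives
$$LR(x)=N(x)\lesssim\max(N(y),N(y^{-1}x))\le C_1LR(y).$$
This proves the claim. By \eqref{lower}, $\vol\Omega(x)\gtrsim R(x)$.

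For each $y\in\Omega(x)$, both $y$ and $y^{-1}x$ lie in $\{R\le C_1^2R(x)\}$, and by \eqref{ultra} one of them has $N\gtrsim LR(x)$. The map $y\mapsto y^{-1}x$ preserves volume. Hence
$$\vol\{R\le C_1^2R(x),\ N\ge cLR(x)\}\gtrsim R(x),$$
with $c>0$ and the implied constant independent of $T$. This contradicts \eqref{tight}. \qed

\section{A Lorentzian cusp}\label{s7}

In this section we prove Theorem \ref{example}. Linear forms are not normalized here. Both $\delta_\psi$ and $\kappa_\psi$ are homogeneous of degree $-1$ in $\psi$.

\subsection*{The cusp}
For $n=(n_0,n')\in\R\times\R^4$, put
$$\mathcal Q(n)=n_0^2-\|n'\|^2,\qquad f(n)=1+\mathcal Q(n)^4+\|n\|^6.$$
For $1\le j\le4$, we have $|\mathcal Q|^{4-j}\|n\|^j\le f^{1-j/12}$. Hence every derivative of $f$ of positive order is $o(f)$ at infinity; that is, $f$ is hypoelliptic in the sense of H\"ormander.

Let $V'$ be the span of these derivatives, and let $V=\R f\oplus V'$. Translations define a unipotent representation $\pi:\R^5\to\SL(V)$. By Taylor's formula and the evenness of $f$, both $\pi(n)/f(n)$ and $\pi(n)^{-1}/f(n)$ converge, as $n\to\infty$, to the rank one map that sends $f$ to $1$ and kills $V'$.

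Let $G=\SL(V)$, let $\theta$ consist of the first and last simple roots, and define $\psi$ by $\psi(\mu(g))=\log\|g\|+\log\|g^{-1}\|$. Then $\pi(n)$ converges to the flag $\xi_0=(\R1,V')$, and $R(\pi(n))\asymp f(n)$. Put $\sP=\pi(m\Z^5)$, with $m$ to be chosen.

\begin{lemma}\label{lorentz}
We have $\#\{p\in\sP:R(p)\le t\}\asymp t^{3/4}$ and $\kappa_\psi(\sP)\le2/3$. Condition \textup{(Q)} fails on $\sP$.
\end{lemma}
\begin{proof}
Put $L=t^{1/6}$. Up to constants, $f(n)\le t$ means $\|n\|\le L$ and $|\mathcal Q(n)|\le L^{3/2}$. For a given $n'$, there are $O(1+L^{3/2}/(1+\|n'\|))$ choices of $n_0$. There are $\asymp L^{1/2}$ choices when $\|n'\|$ is comparable to a small multiple of $L$. Summing over $n'$ gives $\asymp L^{9/2}=t^{3/4}$.

Suppose that $S\subset\Z^5$ and $f\le t$ on $S-S$. Then $n_0$ takes $O(t^{1/6})$ values on $S$. Each slice with fixed $n_0$ has Euclidean diameter at most $t^{1/8}$, and so has $O(t^{1/2})$ points. Thus $\#S\lesssim t^{2/3}$.

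Finally, for a basis vector $e_1$ we have $f(L,\pm Le_1)\asymp L^6$, whereas $f(2L,0)\asymp L^8$.
\end{proof}

\subsection*{The ambient group}
Embed $\SL_2(\R)$ in $G$ as a diagonal block. Distinct points of $\mathbb P^1(\R)$ then give antipodal flags, and $\psi\circ\mu$ restricts to hyperbolic displacement. The critical exponents of rank two Schottky subgroups of $\SL_2(\R)$ take all values in $(0,1)$. The next lemma is a ping-pong construction of the kind used in \cite{DK2} and \cite{ZZ2}.

\begin{lemma}\label{pp}
Let $\Sigma<\SL_2(\R)$ be a Schottky group with $\delta_\psi(\Sigma)>3/8$, and let $s>\delta_\psi(\Sigma)$. For all large $m$, there is a conjugate $\Sigma'$ of $\Sigma$ in $G$ such that $\Ga=\langle\sP,\Sigma'\rangle$ is the free product $\sP*\Sigma'$, is $\theta$-Anosov relative to $\{\sP\}$, and satisfies $\delta_\psi(\Sigma)\le\delta_\psi(\Ga)\le s$.
\end{lemma}
\begin{proof}
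Let $\eta$ be the flag of a point in the domain of discontinuity of $\Sigma$. Choose a closed ball $W^-$ about $\eta$ so small that the closure $E$ of $\bigcup_{b\in\Sigma-\{e\}}bW^-$ is antipodal to $W^-$. Choose a flag $\zeta$ antipodal to $\xi_0$ and $\eta$, and small closed convex balls $X$ and $W$ about $\xi_0$ and $\zeta$, antipodal to each other. Let $h\in G$ be biproximal with attracting flag $\zeta$ and repelling flag $\eta$.

For large $m$ and $j$, we have
$$pW\subset X\ \ (p\in\sP-\{e\}),\qquad h^{-j}X\subset W^-,\qquad h^jE\subset W.$$
Put $\Sigma'=h^j\Sigma h^{-j}$, and call the non-trivial elements of $\sP$ and $\Sigma'$ \emph{letters}. The letters of $\sP$ map $W$ into $X$, and those of $\Sigma'$ map $X$ into $W$. For large $m$ and $j$, all these maps are $\frac12$-Lipschitz, and their Lipschitz constants tend to $0$ as the letter tends to infinity. In particular $\Ga=\sP*\Sigma'$.

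\emph{Transversality.}
Any sequence of distinct reduced words has a subsequence that contracts $X$ or $W$ to a point, and so do the inverses. By \cite[Proposition 2.3]{CZZ2}, $\alpha\circ\mu$ is proper on $\Ga$ for $\alpha\in\theta$, and these points are the limit points of $\Ga$. So each limit point has a code. The code is either an infinite reduced word, or a finite reduced word followed by a limit point of a factor not containing its last letter. The point lies in $X$ or in $W$ according to whether its first symbol belongs to $\sP$ or to $\Sigma'$.

Given two distinct limit points, cancel their common initial letters. If the first remaining symbols belong to different factors, then one point is in $X$ and the other in $W$. If they belong to the same factor and one of them is a letter $g$, the same holds after applying $g^{-1}$. Otherwise both points are limit points of $\Sigma'$. In all cases the two points are antipodal.

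\emph{Geometric finiteness.}
The stabilizer of $\xi_0$ is $\sP$, and $\La-\{\xi_0\}=\sP(\La\cap W)$. So $\xi_0$ is a bounded parabolic point. The limit points of $\Sigma'$ are conical. Suppose that $\xi$ is coded by an infinite word, and let $\ga_i$ be its prefixes ending in a letter of $\sP$. Then $\ga_i^{-1}\xi\in W$, while the $\ga_i^{-1}$ accumulate only in $X$. So $\xi$ is conical.

\emph{The critical exponent.}
Let $\ga=p_0b_1'p_1\cdots b_k'p_k$ be reduced, where $b_i'=h^jb_ih^{-j}$ and $p_0,p_k$ may be trivial. Take $x\in W$ if $p_k\ne e$, and $x\in X$ otherwise. We have $|\ga|\ge\sigma(\ga,x)$. Expand $\sigma(\ga,x)$ by the cocycle identity. Each non-trivial factor $p_i$, $h^{-j}$, $b_i$, $h^j$ acts on a point of the corresponding compact set $W$, $X$, $W^-$, $E$, which is antipodal to the accumulation flags of the inverses of such factors. Hence
$$|\ga|\ge|p_0|-C+\sum_{i=1}^k\big(|b_i|+|p_i|+2|h^j|-C\big),$$
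with $C$ independent of $j$. The Poincar\'e series of $\sP$ and $\Sigma$ converge at $s$, since $\delta_\psi(\sP)=3/8$. For large $j$, the Poincar\'e series of $\Ga$ at $s$ is therefore dominated by a convergent geometric series.
\end{proof}

\subsection*{Proof of Theorem \ref{example}}
(1) By Lemma \ref{pp}, there is a group $\Ga_1=\sP*\Sigma_1'$ with $2/3<\delta_\psi(\Ga_1)<3/4$. By Lemma \ref{lorentz},
$$\kappa_\psi(\sP)<\delta_\psi(\Ga_1)<2\delta_\psi(\sP).$$
Now apply Corollary \ref{kappa}(1) to the form $\delta_\psi(\Ga_1)\psi$.

(2) With $m$ large enough for both constructions, choose also $\Ga_2=\sP*\Sigma_2'$ with $\delta_\psi(\Sigma_2')>3/4$, where $\Sigma_1'$ and $\Sigma_2'$ both have rank two. Let $\Ga<G\times G$ be the graph of an isomorphism $\Ga_1\to\Ga_2$ that is the identity on $\sP$ and maps $\Sigma_1'$ onto $\Sigma_2'$. Both limit sets are equivariantly homeomorphic to the Bowditch boundary of $(\Ga,\{\sP\})$. So $\Ga$ is Anosov relative to $\{\sP\}$, for the union of the two copies of $\theta$.

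For $0<t<1$, put $\psi_t=(1-t)\psi\oplus t\psi$. Since $\psi\circ\mu\ge0$, the exponent $\delta_{\psi_t}(\Ga)$ is continuous in $t$. It is at most $\delta_\psi(\Ga_1)/(1-t)$, which is less than $3/4$ for small $t$. It is at least the $\psi_t$-exponent of the Schottky factor. As $t\to1$, the latter tends to $\delta_\psi(\Sigma_2')>3/4$, because both length functions on this factor are comparable to word length. So $\delta_{\psi_t}(\Ga)=3/4$ for some $t$.

On $\sP$ we have $\psi_t\circ\mu=\psi\circ\mu$. By Lemma \ref{lorentz}, the form $\frac34\psi_t$ has the required peripheral growth, and (Q) fails for it. By Proposition \ref{qm} and Theorem \ref{main}, its Patterson--Sullivan measure is not Ahlfors regular. \qed

\begin{thebibliography}{BCZZ}
\bibitem[AS]{AS} E. Ayer and R. Strichartz, \emph{Exact Hausdorff measure and intervals of maximum density for Cantor sets}, Trans. Amer. Math. Soc. 351 (1999).
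\bibitem[Be]{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem[BJ]{BJ} C. Bishop and P. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).
\bibitem[BCZZ]{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, preprint (2024).
\bibitem[BT]{BT} H. Bray and G. Tiozzo, \emph{A global shadow lemma and logarithm law for geometrically finite Hilbert geometries}, preprint (2021).
\bibitem[CZZ1]{CZZ1} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for transverse subgroups}, J. Mod. Dyn. 20 (2024).
\bibitem[CZZ2]{CZZ2} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for relatively Anosov groups}, arXiv:2308.04023.
\bibitem[DK1]{DK} S. Dey and M. Kapovich, \emph{Patterson--Sullivan theory for Anosov subgroups}, arXiv:1904.10196.
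\bibitem[DK2]{DK2} S. Dey and M. Kapovich, \emph{Klein--Maskit combination theorem for Anosov subgroups: free products}, arXiv:2205.03919.
\bibitem[DKO]{DKO} S. Dey, D. M. Kim and H. Oh, \emph{Ahlfors regularity of Patterson--Sullivan measures of Anosov groups and applications}, arXiv:2401.12398.
\bibitem[GM]{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. 79 (1964).
\bibitem[KLP]{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).
\bibitem[KO]{KO} D. M. Kim and H. Oh, \emph{Global shadow estimates and Hausdorff measure criteria in higher rank}, arXiv:2606.19779.
\bibitem[Mi]{Mi} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994).
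\bibitem[Ol]{Ol} L. Olsen, \emph{Density theorems for Hausdorff and packing measures of self-similar sets}, Aequationes Math. 75 (2008).
\bibitem[RW]{RW} E. Reyes and T. Wang, \emph{Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups}, arXiv:2607.13730.
\bibitem[Sk]{Sk} A. Skenderi, \emph{Free semigroups of large critical exponent}, arXiv:2502.02003.
\bibitem[SV]{SV} B. Stratmann and S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).
\bibitem[S1]{S1} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem[S2]{S2} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).
\bibitem[W1]{W1} T. Wang, \emph{A non-Morse relatively Anosov group}, arXiv:2611.34842.
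\bibitem[W2]{W2} T. Wang, \emph{Growth of relative Morse peripheral subgroups}, arXiv:2612.13963.
\bibitem[ZZ1]{ZZ1} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.
\bibitem[ZZ2]{ZZ2} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows II: examples}, arXiv:2207.14738.
\end{thebibliography}

\end{document}
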